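\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[]{A characteristic function on the sphere can be the trace of a continuous function of least gradient in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a region of the sphere, bounded by a $C^1$ Jordan curve, whose characteristic function is the trace of a continuous function of least gradient in the ball. More generally, every nonempty compact subset of the line occurs as the set of area minimizing surfaces of some $C^1$ Jordan curve on the sphere. For $C^{1,\alpha}$ curves only finite sets occur.
\end{abstract}

\maketitle

\section{Introduction}

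Sternberg, Williams and Ziemer showed in \cite{SWZ} that the least gradient problem
\begin{equation}\label{lgp}
\min\Big\{\int_\Omega|Du|:\ u\in BV(\Omega),\ u|_{\partial\Omega}=g\Big\}
\end{equation}
has exactly one solution when $\Omega$ is strictly convex and $g$ is continuous. Both existence and uniqueness can fail for rougher data. Spradlin and Tamasan \cite{ST} found a characteristic function on the circle for which there is no solution. Existence is restored if $g$ is continuous almost everywhere \cite{G2}, but uniqueness is not \cite{MRS}. In the familiar examples, the solutions differ only in the constants they take on certain regions.

We ask how much freedom a single jump of $g$ can produce in dimension three. Let $\B$ be a ball in $\R^3$ with boundary $\Sp$, and let $A\subset\Sp$ be bounded by a $C^1$ Jordan curve $\Gamma$. Denote by $\mathcal M(\Gamma)$ the family of sets $E\subset\B$ for which $\chi_E$ solves \eqref{lgp} with $g=\chi_A$, with the $L^1$ topology. By the coarea formula, all other solutions are averages of these. The boundaries in $\B$ of these sets are the oriented surfaces of least area spanning $\Gamma$.

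Our question is therefore also the classical one of how many solutions Plateau's problem can have. Tomi \cite{T} proved that an analytic curve bounds only finitely many disks of least area, and Hardt and Simon \cite{HS} proved finiteness of the oriented minimizers for $C^{4,\alpha}$ curves. L\'evy and Courant \cite{C} described a rectifiable curve, singular at one point, which bounds uncountably many minimal disks; these arise from independent binary choices. Luo and Wan \cite{LW} recently constructed a smooth curve bounding a one-parameter family of minimal disks. Here we require the surfaces to minimize area. We prove the following.

\begin{theorem}\label{thm1}
There is a region $A\subset\Sp$, bounded by a $C^1$ Jordan curve, such that $\chi_A$ is the trace of a function of least gradient which is continuous in $\B$.
\end{theorem}

This is the case $K=[0,1]$ of the second part of the next result.

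\begin{theorem}\label{thm2}
\emph{(i)} If $\Gamma$ is $C^{1,\alpha}$ for some $\alpha>0$, then $\mathcal M(\Gamma)$ is finite.

\emph{(ii)} If $\Gamma$ is $C^1$, then $\mathcal M(\Gamma)$ is totally ordered and homeomorphic to a compact subset of $\R$. Conversely, for every nonempty compact $K\subset\R$ there are a $C^1$ Jordan curve $\Gamma\subset\Sp$ and an order preserving homeomorphism of $\mathcal M(\Gamma)$ onto $K$. The curve is $C^\infty$ except at one point, and all its minimizing surfaces are embedded disks.
\end{theorem}

Part (i) follows from Tomi's argument. It shows that the regularity in (ii) is optimal on the H\"older scale. The new content is the converse in (ii).

For convex domains of dimension at most seven, \cite[Theorem 1.1]{G1} states that two solutions of \eqref{lgp} agree, apart from a set of codimension one and a set on which both are locally constant. If $u$ is the function of Theorem~\ref{thm1}, the solutions $u$ and $u^2$ show that in dimension three this statement needs a further hypothesis on the data. Uniqueness is also what is required of the weighted form of \eqref{lgp} in current density impedance imaging; see \cite{JMN}.

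\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}

For $E\subset\B$ put
\[
\mathcal A(E)=\int_\B|D\chi_E|+\int_\Sp|\chi_E-\chi_A|.
\]
This is the area of the oriented surface $\Sigma=\partial E-A$, which spans $\Gamma$. A minimizing surface lies in the convex hull of $\Gamma$, so it meets $\Sp$ only along $\Gamma$. Hence $\mathcal M(\Gamma)$ is the compact set of minimizers of $\mathcal A$. Each minimizing surface is smooth in $\B$. It is connected, because each component would be minimizing and bounded by a nonzero multiple of $\Gamma$.

If $E$ and $E'$ are minimizers, so is $E\cap E'$. Its boundary touches that of $E$ or of $E'$, so it equals one of these sets by the strong maximum principle. Thus distinct minimizers are nested and have disjoint boundaries in $\B$, and volume embeds $\mathcal M(\Gamma)$ in $\R$.

Suppose that $\mathcal M(\Gamma)=\{E_s:0\le s\le1\}$ as in Theorem~\ref{thm2}(ii). Then $u=\int_0^1\chi_{E_s}\,ds$ has least gradient and trace $\chi_A$. It is continuous, since each point of $\B$ lies on at most one $\partial E_s$. So Theorem~\ref{thm1} follows from Theorem~\ref{thm2}.

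Next let $\Gamma$ be $C^{1,\alpha}$. By \cite{HS}, the minimizers are $C^{1,\alpha/2}$ surfaces with boundary, and they form a compact set in that topology. Write the surfaces near one of them as graphs along a smooth transversal vector field. The first variation is an analytic elliptic operator in divergence form. By stability, the kernel of its linearization is trivial or spanned by a positive function. The Lyapunov--Schmidt reduction then shows that a non-isolated minimizer is an interior point of an analytic arc of minimizers, along which volume increases strictly. Applying this to a non-isolated minimizer of largest volume gives a contradiction. This proves (i).

\medskip
It remains to construct the curve in (ii). We use a weighted volume $\ell(E)=\int_E\zeta-\text{const}$, where $0\le\zeta\in C_c^\infty(\B)$, and the function
\begin{equation}\label{V}
V(t)=\min_E\big\{\mathcal A(E)+(\ell(E)-t)^2\big\}.
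\end{equation}
Its minimum points are exactly the values of $\ell$ on $\mathcal M(\Gamma)$. Our plan is to prescribe $V$ on an interval by adding successive generations of small bumps to a smooth curve, in an iteration of Nash--Moser type.

A bump changes $V$ by a function of the angle at which the surface meets the sphere. Nested bumps magnify differences between angles, and so can produce functions of high frequency. The main estimate is that bumps producing frequency $n$ create errors of frequency only slightly above $n$, which the next generation can remove.

Fix $\gamma=10^{-4}$ and $\delta=10^{-6}$. We write $\|\cdot\|_j$ for the $C^j$ norm of a function of one variable.

Let $N\ge4$ be an even integer, to be chosen later. Lemma~\ref{base} in the Appendix provides $\ell$ and smooth curves $\Gamma_b$, for $b$ near $0\in\R^{N-1}$. The curve $\Gamma_0$ has a unique minimizing surface $\Sigma_0$, which is a disk, and its function $V$ has a minimum of order $N$ at $0$.

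All the $\Gamma_b$ contain a common arc of a great circle. Near an interior point $p$ of this arc, choose coordinates $(x,y,z)$ in which the metric is Euclidean at $p=0$, the ball is $\{z>0\}$, the region $A$ is $\{z=0,\ y<0\}$, and translations in $y$ are rotations of $\B$. We replace the arc by the curve $y=f(x)$. Let $H_r=\{x^2+z^2<r^2,\ z>0\}$.

\begin{lemma}\label{stab}
For every small $r_0$ there are $r_1\ll r_0$ and $C$ with the following property. Let $f$ be $C^1$ and supported in $I=[-r_1,r_1]$, and let $|f|,|b|,|t|\le r_1$. Then \eqref{V} has a unique minimizer. Its surface $\Sigma$ is an embedded disk, which near $p$ is a graph $y=u(x,z)$ over $H_{3r_0}$. For two such functions $f,\tilde f$ and the same $b,t$,
\[
\sup|u-\tilde u|\le C\sup|f-\tilde f|.
\]
\end{lemma}

\begin{proof}
As $r_1\to0$ the minimizing surfaces converge to $\Sigma_0$, smoothly away from $p$ by Allard's theorems \cite{A1,A2}. By Hopf's lemma $\Sigma_0$ is transversal to $\Sp$. So the part of $\Sigma$ near $p$ is bounded by a graph over $\partial H_{3r_0}$. Sliding in $y$ shows that this part is itself a graph.

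Let $\mathcal J=\Delta+|\II|^2$ be the Jacobi operator. The second variation of \eqref{V} at $\Sigma_0$ is
\[
-\int w\,\mathcal Jw+2\Big(\int\zeta w\Big)^2 .
\]
It is positive definite, since the first term is nonnegative and can vanish only on functions of one sign.

Suppose that uniqueness or the estimate fails along a sequence with $r_1\to0$. Divide the difference of the two surfaces by its supremum. On $H_{r_0}$, the maximum principle bounds $|u-\tilde u|$ by its boundary values, and the contribution of $f-\tilde f$ is negligible. We therefore obtain a nonzero bounded solution of the linearized equation on $\Sigma_0\setminus\{p\}$ which vanishes on $\Gamma_0\setminus\{p\}$. The singularity is removable, and this contradicts positivity.
\end{proof}

Call a smooth function $f$ \emph{$\rho$-regular} if $|f^{(j)}|\le\varepsilon_0\rho^{1-j}$ for $1\le j\le6$. Here $\rho<1/2$, and $\varepsilon_0$ is the constant of Lemma~\ref{flat}. For such $f$, let $d$ be the distance to $\Gamma$. Let $\psi$ be the Jacobi field on the graph over $H_{2r_0}$ with boundary values $d$, and put
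\[
P=\psi/d,\qquad P_*=1+\sup_{H_{r_0}}P,\qquad m(t)=u_z(0,0).
\]
The field $\psi$ exists and is positive, because translation in $y$ gives a positive Jacobi field. Away from $p$, the function $P$ is comparable to $1$ on $H_{r_0}$.

\begin{lemma}\label{holo}
Let $r_1$ be small, let $f$ be $\rho$-regular and vanish near $0$, and let $|m(t)|\le M$. Then $V$ and $m$ extend holomorphically from a real neighborhood of $t$ to the disk of radius $c/(P_*\log(1/\rho))$ about $t$. The constant $c$ and the bounds on the extensions do not depend on $f$, $b$ or $t$.
\end{lemma}

\begin{proof}
Deform $\Sigma$ to $X+w(X)\mathbf v(X)$, with $w=0$ on $\Gamma$. The transversal field $\mathbf v$ is the unit normal over $H_{2r_0}$. Near the support of $\zeta$ it is the fixed direction of Lemma~\ref{base}, so that $\ell$ is affine in $w$. The Euler--Lagrange equation at the parameter $t'$ has the form
\[
\mathcal Lw=(t'-t)\tilde\zeta+Q(w).
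\]
Here $\tilde\zeta$ is supported away from $p$, $\mathcal L=-\mathcal J$ over $H_{2r_0}$, and $Q$ is holomorphic and at least quadratic.

Put $\varrho=d+\rho+(|X-p|-r_0/4)_+$, and set $P=1$ outside the graph over $H_{r_0}$. For complex $w$ and $g$ define
\[
\|w\|=\sup\,(\varrho P)^{-1}|w|_{C^{2,1/2}},\qquad
\|g\|'=\sup\,\varrho P^{-1}|g|_{C^{1/2}},
\]
using scale invariant H\"older norms on balls of radius $c\varrho$. By Lemma~\ref{flat}, the geometry is bounded and $P$ varies by a bounded factor on these balls. Hence $\|Q(w)\|'\le CP_*\|w\|^2$ when $P_*\|w\|$ is small.

Suppose first that $\mathcal Lw=g$, with $g$ supported at a fixed distance from $p$. The compactness argument of Lemma~\ref{stab} gives $\sup|w|\le C\|g\|'$. The maximum principle then gives $|w|\le C\|g\|'\psi$ near $p$. By the Schauder estimates, $\|w\|\le C\|g\|'$. In particular $\mathcal L$ is invertible.

For general $g$ we use the barrier $\beta=\psi\log\big(C/(\psi+\rho^2)\big)$. By Lemma~\ref{flat}, over $H_{r_0}$,
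\[
-\mathcal J\beta\ge\frac{|\nabla\psi|^2-|\II|^2\psi^2}{\psi+\rho^2}
\ge\frac{P^2}{8(Pd+\rho^2)}\ge\frac{cP}{d+\rho}.
\]
So the solution of the Dirichlet problem over $H_{r_0}$ with right side $g$ is bounded by $C\log(1/\rho)\|g\|'\psi$. Cutting it off leaves a right side of the first kind. Therefore
\[
\|\mathcal L^{-1}g\|\le C\log(1/\rho)\|g\|'.
\]

The contraction principle now gives a solution $w(t')$, holomorphic in the stated disk, with uniformly small gradient. Its energy and its slope at $p$ are bounded holomorphic functions. For real $t'$ near $t$ it is the minimizer, because the minimizers converge smoothly to $\Sigma$ as $t'\to t$.
\end{proof}

We next compute the effect of one bump. Let $G\in C_c^\infty(\R)$ and $m\in\R$. Let $u_{G,m}$ be the Euclidean minimal graph over $\{z>0\}$ with boundary values $G$ and with $u_{G,m}-mz$ bounded. It is the limit of the solutions on large half-disks. It depends smoothly on $m$ and on smooth parameters in $G$, and it is increasing in $m$ and in $G$. Define
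\[
W_G(m)=\inf\int\Big(\sqrt{1+|\nabla v|^2}-\sqrt{1+m^2}\Big),
\]
over all $v$ with trace $G$ such that $v-mz$ has bounded support. Dilating the graph of $G$ by $\rho$ multiplies $W_G$ by $\rho^2$. The first variation formula is
\begin{equation}\label{fv}
\frac{d}{ds}W_{G+s\phi}(m)=-\int\phi\cos\theta\,dx,\qquad
\cos\theta=\frac{u_z}{\sqrt{1+|\nabla u|^2}},
\end{equation}
where $\theta(x)\in(0,\pi)$ is the contact angle of $u=u_{G+s\phi,m}$.

\begin{lemma}\label{glue}
Let $G$ be supported in $[-1,1]$, with $|G|\le1$, and let $D$ be large. Let $u_0,u_1$ be minimal graphs over $H_{D^2}$ with values $0$ and $G$ on $\{z=0\}$. The metric is assumed independent of $y$, and within $D^{-3}$ of the Euclidean one in the scale invariant $C^3$ norm. Suppose that
\[
|\nabla u_0-(0,m)|\le D^{-3},\qquad |m|+|u_1-u_0|\le C_0.
\]
Then $u_0$ can be changed in $H_{2D}$ to have trace $G$, increasing its area by at most $W_G(m)+C/D$. Likewise $u_1$ can be changed there to have trace $0$, increasing its area by at most $-W_G(m)+C/D$. The constant $C$ depends only on $C_0$.
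\end{lemma}

\begin{proof}
Put $w=u_1-u_0$. On $H_{D^2/2}\setminus H_C$, Allard's theorems show that $\nabla u_1$ is close to $(0,m)$. There $w$ is bounded, vanishes on $\{z=0\}$, and solves a linear equation with nearly constant coefficients and no zeroth order term. Comparison on successive half-annuli gives
\[
|w|\le C|X|^{-1/2}+C(|X|/D^2)^{1/2}.
\]
Hence $|w|+D|\nabla w|\le CD^{-1/2}$ on $H_{2D}\setminus H_D$. Let $\chi$ be a cutoff equal to $1$ on $H_D$ and to $0$ outside $H_{2D}$. The terms linear in $w$ cancel in the following sum, and so
\begin{equation}\label{swap}
\operatorname{Area}(u_0+\chi w)+\operatorname{Area}(u_1-\chi w)
\le\operatorname{Area}(u_0)+\operatorname{Area}(u_1)+C/D.
\end{equation}

This proves the lemma with $W_G(m)$ replaced by the least cost of changing $u_0$ in $H_{2D}$. Replacing $u_0$ by $mz$ and the metric by the Euclidean one alters that cost by $O(D^2D^{-3})$. The resulting cost is at least $W_G(m)$. To see that it is at most $W_G(m)+C/D$, apply \eqref{swap} to $mz$ and the Euclidean solutions on large half-disks, and use that $mz$ is minimizing.
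\end{proof}

We now define the bumps. Fix nonzero $g_0,g_+\in C_c^\infty(\{\frac12<|x|<1\})$, of $C^6$ norm at most $1$, with $g_0$ odd and $g_+\ge0$. Let $\Phi$ be the map that Lemma~\ref{step} associates with $\varepsilon g_0$, and put $\mu=\Phi'(\pi/2)>1$. For small $\varepsilon$, the only fixed points of $\Phi$ are $0$, $\pi/2$ and $\pi$, and
\begin{equation}\label{mu}
\Phi'<\mu^{1+\delta}\ \text{ everywhere},\qquad
\Phi'>\mu^{1-\delta}\ \text{ near }\tfrac\pi2,\qquad
\Phi'<\mu^{-1/2}\ \text{ near }0,\pi.
\end{equation}
Take $\Lambda$ so large that the errors in Lemma~\ref{step}(a) are negligible compared with these strict inequalities. Define $\nu$ by
\[
\Lambda^\nu=\mu^{1-3\delta}.
\]
For a given $\varepsilon$, every small $\nu$ arises in this way. We may therefore regard $\varepsilon$ and $\Lambda$ as functions of $\nu$, with $\varepsilon\to0$ as $\nu\to0$.

For small $\lambda>0$, let $J$ be the least integer with $\Lambda^{-J}\le\lambda$. Put
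\[
g_{J,s}(x)=\varepsilon\sum_{j=0}^{J-1}\Lambda^{-j}g_0(\Lambda^jx)
+s\varepsilon\Lambda^{-J}g_+(\Lambda^Jx),\qquad 0\le s\le1.
\]

These data magnify slopes near $0$, and a further bump is needed to reach other slopes. Given $M$, there is $0\le g^\flat\in C_c^\infty(\{0<|x|<1\})$, with Lipschitz constant at most $\varepsilon$, such that
\[
\Psi(c,m)=\partial_zu_{cg^\flat,m}(0,0)
\]
satisfies $\Psi(-1,m)<0<\Psi(1,m)$ for $|m|\le M+1$. Indeed, by Lemma~\ref{step}(a),(b), a sum of sufficiently many widely separated dilates of $\varepsilon g_+$ drives the contact angle close to $0$. The other inequality follows by reflection. Hopf's lemma gives $\Psi_c>0$ and $\Psi_m>0$.

A \emph{profile} with parameters $(\nu,\lambda)$ is a function
\[
G_{c,s}(x)=cg^\flat(x)+\lambda^{36}g_{J,s}(\lambda^{-36}x),\qquad |c|\le1,\quad s\in\{0,1\}.
\]
It is supported in $[-1,1]$ and has Lipschitz constant at most $\varepsilon$.

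\begin{lemma}\label{approx}
For each small $\nu$ there is an integer $r$ with the following property. Given $M$, for all small $\lambda$ there is a smooth function $R$ on $[-M,M]$, with $\|R\|_j\le C(j,\nu,M)\lambda^{-80}$, such that the following holds. Whenever
\[
\|h\|_j\le\lambda^{-\nu(j+1)}\quad\text{on }\R,\qquad 0\le j\le r,
\]
there are at most $\lambda^{-80}$ profiles $G_i$ and weights $w_i\ge\lambda^{80}$, with $\sum w_i\le\lambda^{-80}$, for which
\[
\Big|\sum_iw_iW_{G_i}-R-h\Big|\le\lambda\quad\text{on }[-M,M].
\]
\end{lemma}

\begin{proof}
Constants may depend on $\nu$, $M$ and the order of differentiation. Put $Y=W_{g_{J,0}}-W_{g_{J,1}}$. By \eqref{fv},
\[
Y(m)=\int_0^1\!\!\int\varepsilon\Lambda^{-J}g_+(\Lambda^Jx)\cos\theta\,dx\,ds .
\]
As $m$ runs over $\R$, $\cos\theta$ increases from $-1$ to $1$. So $Y'=a\,k$, where $k$ is a probability density and $a=2\varepsilon\Lambda^{-2J}\int g_+\ge\lambda^2/C$. We claim that
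\begin{equation}\label{tail}
\int_{|m|>\omega}k\le C\mu^{-\delta J/2},\qquad \omega=\mu^{-(1-2\delta)J}.
\end{equation}

Fix $s$, and let $\theta_j(m)$ be the contact angle at $x=\Lambda^{1/2-j}$. It is decreasing in $m$. Moreover $|\theta_j'|$ is the boundary value there of $P$, formed with the Jacobi field obtained by varying $m$. Lemma~\ref{step}(a) gives
\[
\theta_{j+1}=\Phi(\theta_j)+o(1),\qquad
\theta_{j+1}'=(\Phi'(\theta_j)+o(1))\,\theta_j'\qquad(j<J),
\]
where $o(1)$ refers to $\Lambda\to\infty$. It also gives $|\theta_0'|\ge1/C$ on $[-1,1]$.

We have $\theta_j(0)=\pi/2+o(1)$ for $j\le J$. For $s=0$ this follows from oddness and the same lemma. Changing $s$ moves the graph by at most $\Lambda^{-J}$, and hence changes these angles by $O(\Lambda^{-1/2})$.

As long as $\theta_0(\omega),\dots,\theta_{j-1}(\omega)$ stay in the neighborhood of $\pi/2$ in \eqref{mu}, we have
\[
\pi\ge\theta_j(0)-\theta_j(\omega)\ge\mu^{(1-\delta)j}\omega/C.
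\]
So $\theta_j(\omega)$ leaves that neighborhood for some $j\le(1-\delta)J+C$. After a bounded number of further steps it enters the neighborhood of $0$ in \eqref{mu} and stays there. By monotonicity, so does $\theta_j(m)$ for every $m\ge\omega$. Each remaining step multiplies the variation of $\theta_j$ on $[\omega,\infty)$ by at most $\mu^{-1/2}$. The same holds on $(-\infty,-\omega]$. On the support of the last bump, $|\partial_m\theta|\le C|\theta_J'|$ by Lemma~\ref{flat}(b). This proves \eqref{tail}.

Let $c=\Xi(m,\eta)$ be the solution of $\Psi(c,m)=\eta$. Given $F$ supported in $[-M-1,M+1]$, define $Q$, with compact support in $(-1,1)$, by $Q(\Xi(m,0))=F(m)$. Put $q=-Q'/a$. Integration by parts gives
\[
TF(m):=\int q(c)\,Y(\Psi(c,m))\,dc=\int Q(\Xi(m,\eta))\,k(\eta)\,d\eta ,
\]
where $Q\circ\Xi$ is extended by zero. By \eqref{tail},
\[
\|F-TF\|_j\le C\big(\mu^{-\delta J/2}\|F\|_j+\omega\|F\|_{j+1}\big).
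\]

Let $\chi$ be a cutoff equal to $1$ on $[-M,M]$ and supported in $[-M-1,M+1]$. Define $h_0=\chi h$ and $h_{i+1}=\chi(h_i-Th_i)$. Since $\omega\lambda^{-\nu}\le C\mu^{-\delta J}$,
\[
\|h_i\|_j\le C\lambda^{-\nu(j+1)}\mu^{-i\delta J/2}\qquad(i+j\le r).
\]
Choose $i_0$ with $\mu^{i_0\delta/2}\ge\Lambda^3$, and take $r=i_0+2$. Then $F=\sum_{i<i_0}h_i$ satisfies
\[
TF=h-h_{i_0}=h+O(\lambda^2)\quad\text{on }[-M,M],\qquad \|q\|_1\le C\lambda^{-3}.
\]

Lemma~\ref{glue}, applied with $D=\lambda^{-6}$ to the Euclidean solutions, gives
\[
\lambda^{-72}W_{G_{c,s}}(m)=\lambda^{-72}W_{cg^\flat}(m)+W_{g_{J,s}}(\Psi(c,m))+O(\lambda^6).
\]
Fix $0\le q_0\in C_c^\infty(-1,1)$ equal to $1$ on $\Xi([-M-1,M+1],0)$. The functions $\lambda^{-4}q_0\pm q$ are nonnegative, and
\[
\lambda^{-72}\int\big[(\lambda^{-4}q_0+q)W_{G_{c,0}}+(\lambda^{-4}q_0-q)W_{G_{c,1}}\big]\,dc=R+h+O(\lambda^2),
\]
where
\[
R(m)=\lambda^{-4}\int q_0(c)\big[2\lambda^{-72}W_{cg^\flat}(m)+(W_{g_{J,0}}+W_{g_{J,1}})(\Psi(c,m))\big]\,dc.
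\]
This function does not depend on $h$. In its last two terms, the substitution $\eta=\Psi(c,m)$ moves all derivatives onto $q_0$ and $\Xi$. This gives the bounds on $R$.

By \eqref{fv}, $W_{G_{c,s}}$ is bounded and uniformly Lipschitz in $c$. Replace the integral by a Riemann sum of mesh $\lambda^{78}$, and discard the weights below $\lambda^{80}$. Both operations cost $O(\lambda^2)$.
\end{proof}

Profiles with parameters $(\nu,\lambda)$ thus produce frequencies up to $\lambda^{-\nu}$. Together with Lemma~\ref{holo}, the next lemma shows that they create little beyond this.

\begin{lemma}\label{amp}
Let $f=\sum_i\rho_iG_i((x-x_i)/\rho_i)$ be $\rho$-regular, where the $G_i$ are finitely many profiles with parameters $(\nu_i,\lambda_i)$. Suppose that the intervals $|x-x_i|\le\rho_i^{1/2}$ are disjoint, and that $|x_i|+\rho_i$ is small in terms of $\nu_i$. Then for every $\sigma>0$,
\[
P_*\le C\rho^{-\sigma}\max_i\lambda_i^{-(1+5\delta)\nu_i}.
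\]
The constant depends on $\sigma$, and on $f$ only through the set of values $\nu_i$.
\end{lemma}

\begin{proof}
Fix $X_0\in\Gamma$, and follow $P$ through the dyadic scales $s$ about $X_0$, from $r_0$ down to $\rho$. Call $s$ \emph{flat} if Lemma~\ref{flat}(c) applies at that scale. The flat scales contribute a factor of at most $C\rho^{-\sigma}$.

Suppose that $s\le\varepsilon_1^3/16$ is not flat. Then $B(X_0,s/\varepsilon_1)$ meets a profile with $\rho_i>\varepsilon_1s$, and so $s/\varepsilon_1\le\rho_i^{1/2}/4$. Hence $i$ is determined by $X_0$, and the ball meets no other profile. From the form of $G_i$, either $s$ is comparable to $\rho_i$, or
\[
C^{-1}\big(|X_0-(x_i,0,0)|+\lambda_i^{37}\rho_i\big)\le s\le C\lambda_i^{36}\rho_i .
\]
In this last range we may move the center to $(x_i,0,0)$ at the price of a constant. By Lemma~\ref{step}(a) and \eqref{mu}, the whole range contributes at most
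\[
C\mu^{(1+\delta)J}\le C\lambda_i^{-(1+5\delta)\nu_i}.
\]
The other non-flat scales are bounded in number, and Lemma~\ref{flat}(b) applies to them.
\end{proof}

We can now carry out the construction. Fix a small $\nu_0$ and an even $N\ge4/(\gamma\nu_0)$. This fixes the curves $\Gamma_b$.

For $f=0$ and $b=0$ we have $V'=2(t-\ell)$ and $V''(0)=0$. So the $t$-derivative of the minimizer at $0$ is a nonzero Jacobi field vanishing on $\Gamma_0$. It has one sign by stability, and Hopf's lemma gives $m'(0)\ne0$. Put $M=|m(0)|+1$. Decrease $r_1$ so that $V^{(N)}>0$, $m'\neq0$ and $|m|<M$ on $I$.

For a small $e_0<1/2$ define
\[
e_{k+1}=e_k^{1+\gamma/2},\qquad \lambda_k=e_k^\gamma,\qquad n_k=\lambda_k^{-\nu_k}.
\]
Here $\nu_{k+1}$ is either $\nu_k$ or $(1-\delta)\nu_k$, and $\nu_k\to0$ slowly. Since $\gamma=100\delta$,
\begin{equation}\label{nk}
n_{k+1}\ge n_k^{1+40\delta}.
\end{equation}
Let $R_k$ be the function of Lemma~\ref{approx} for the parameters $(\nu_k,\lambda_k)$.

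The meaning of ``slowly'' is as follows. At step $k$ we shall need $e_k$ to lie below a threshold depending only on $\nu_k$. Among these requirements we include
\begin{equation}\label{res}
\|e_kR_k\|_j\le e_k^{0.99}\qquad\text{for }j\le N+1/\nu_k.
\end{equation}
Under \eqref{res}, each sum $\sum_k\|e_kR_k\|_j$ has a bound independent of the sequence $(\nu_k)$, because only finitely many possible values of $\nu_k$ exceed $1/j$. So the thresholds do not depend on the sequence. Since $e_k\le2^{-(1+\gamma/2)^k}$, we can choose $(\nu_k)$ so that all requirements hold whenever $\nu_k<\nu_0$. The others hold if $e_0$ is small.

Let $f_0=0$. Write $V_k,m_k,u_k$ for the objects belonging to $\Gamma_b$ and $f_k$. Put
\[
U=V_0+\sum_{i\ge0}e_iR_i\circ m_0 .
\]
The sum is continuous in $b$ and small in $C^N(I)$. By Lemma~\ref{base} and Brouwer's theorem, we can choose $b$, tending to $0$ with $e_0$, so that $U^{(j)}(0)=0$ for $1\le j<N$. As $U^{(N)}>0$,
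\[
0\le U(t)-U(0)\le Ct^N\quad\text{on }I.
\]

We may assume that $K\subset[-1,1]$. Let $\vartheta\ge0$ be smooth, constant outside a compact set, and zero exactly on $K$. Let $0\le\chi\le1$ be a cutoff equal to $1$ on $[-1,1]$. With $\tau=n_0^{\delta-1}$, our target is
\[
V_*(t)=U(0)+(1-\chi(t/\tau))(U(t)-U(0))+\tau^N\vartheta(t/\tau).
\]
Its set of minimum points in $I$ is $\tau K$, and $\|V_*\|_j\le C_j\tau^{-j}$.

We construct $f_k$ inductively so that
\begin{equation}\label{ind}
\mathcal E_k=V_k+\sum_{i\ge k}e_iR_i\circ m_k-V_*\qquad\text{satisfies}\quad |\mathcal E_k|\le e_k\ \text{ on }I.
\end{equation}
For $k=0$ this holds because $\tau^N\le e_0^3$. The increment $f_{k+1}-f_k$ will consist of profiles with parameters $(\nu_k,\lambda_k)$ and sizes $\rho_i\le e_k^{0.49}$. They will be supported in $[e_k^{1/8},2e_k^{1/8}]$ and separated as in Lemma~\ref{amp}, and $f_{k+1}$ will be $e_k$-regular.

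Suppose that $f_0,\dots,f_k$ have been constructed. For $i<k$, Lemma~\ref{stab} gives $|u_{i+1}-u_i|\le Ce_i^{0.49}$. Both graphs have zero boundary values for $|x|\le e_i^{1/8}$. Boundary regularity at that scale gives, inductively,
\begin{equation}\label{mk}
|m_{i+1}-m_i|\le e_i^{1/3},\qquad
|\nabla^2(u_{i+1}-u_i)|\le e_i^{1/5}\ \text{ on }H_{e_i^{1/8}/2}.
\end{equation}
In particular $|m_k|<M$, and $|\nabla^2u_k|\le C$ on $H_{3e_k^{1/8}}$.

If $k\ge1$, apply Lemma~\ref{amp} with $\rho=e_{k-1}$ and $\sigma=\gamma\delta\nu_{k-1}$. It gives $P_*\le Cn_{k-1}^{1+6\delta}$. By Lemma~\ref{holo}, \eqref{nk} and Cauchy's estimates,
\begin{equation}\label{cauchy}
\|V_k\|_j+\|m_k\|_j\le C_jn_k^{(1-\delta)j}\qquad\text{for all }j.
\end{equation}
This also holds for $k=0$. Interpolating between \eqref{mk} and \eqref{cauchy}, we get
\[
\|m_{i+1}-m_i\|_j\le C_je_i^{1/6}n_{i+1}^j\le C_je_i^{1/12}n_{i+1}^{j-1}.
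\]
Hence $|m_k'|\ge1/C$, and $\|m_k\|_j\le C_jn_k^{j-1}$ for $j\ge1$.

Take an integer $r'\ge\max\{r,1/(\gamma\delta\nu_k)\}$, with $r$ as in Lemma~\ref{approx}. By \eqref{cauchy}, $\|\mathcal E_k\|_{r'}\le Cn_k^{(1-\delta)r'}$. Interpolation with \eqref{ind} gives
\[
\|\mathcal E_k\|_j\le Ce_k\big(e_k^{-1/r'}n_k^{1-\delta}\big)^j\le Ce_kn_k^j\qquad(j\le r).
\]
So $h=-e_k^{-1}\mathcal E_k\circ m_k^{-1}$ extends from $m_k(I)$ to $\R$ with $\|h\|_j\le n_k^{j+1}$ for $j\le r$.

Let $G_i$ and $w_i$ be given by Lemma~\ref{approx} for this $h$. Put $\rho_i=(e_kw_i)^{1/2}$, so that $e_k^{0.504}\le\rho_i\le e_k^{0.496}$. Choose equally spaced points $x_i$ in $(e_k^{1/8},2e_k^{1/8})$, and set
\[
f_{k+1}(x)=f_k(x)+\sum_i\rho_iG_i\big((x-x_i)/\rho_i\big).
\]
The spacing is at least $e_k^{0.14}$, so $f_{k+1}$ has the properties listed above.

Rescale by $\rho_i$ about each $x_i$, and apply Lemma~\ref{glue} to $u_k$ and $u_{k+1}$, with $D=e_k^{-1/30}$ and $m=m_k(t)$. Its hypotheses follow from Lemma~\ref{stab} and the bound on $\nabla^2u_k$. The modifications occur in disjoint sets and do not affect $\ell$. Each modified minimizer is a competitor for the other problem. Therefore
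\[
V_{k+1}-V_k=\sum_i\rho_i^2\big(W_{G_i}\circ m_k+O(e_k^{1/30})\big)
=e_kR_k\circ m_k-\mathcal E_k+O(e_k\lambda_k).
\]
By \eqref{res} and \eqref{mk},
\[
\mathcal E_{k+1}=O(e_k\lambda_k)+\sum_{i>k}e_i\,(R_i\circ m_{k+1}-R_i\circ m_k)=O(e_k^{1+\gamma}).
\]
This is at most $e_{k+1}$ in absolute value, and the induction is complete.

The limit $f=\lim f_k$ is smooth away from $0$. The generations have disjoint supports and slopes at most $\varepsilon(\nu_k)\to0$, so $f$ is $C^1$. Let $\Gamma$ be the corresponding curve. The functionals $\mathcal A$ converge uniformly, and so \eqref{ind} gives $V=V_*$ on $I$.

If $e_0$ is small, every element of $\mathcal M(\Gamma)$ is close to the unique minimizer for $\Gamma_0$, and hence has $\ell\in I$. Thus $\ell$ maps $\mathcal M(\Gamma)$ onto $\tau K$. This map is continuous and order preserving. By Lemma~\ref{stab} it is injective, and all the surfaces are embedded disks. Theorem~\ref{thm2} is proved. \hfill$\square$

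\section{Appendix: Three Lemmas}

The first two lemmas concern a minimizing graph $\Sigma$ with $\rho$-regular boundary values $f$. This is either the graph over $H_{2r_0}$ of Section~2, with conclusions over $H_{r_0}$, or a Euclidean graph $u_{f,m}$, with no restriction on location or scale. In both cases $\psi$ is a positive Jacobi field vanishing on $\Gamma$, and $P=\psi/d$. The third lemma constructs the initial curves.

\begin{lemma}\label{flat}
If $\varepsilon_0$ and $r_0$ are small, then the following hold for $X_0\in\Gamma$.

\emph{(a)} $|\nabla^j\II|\le\frac14(d+\rho)^{-1-j}$ for $j\le2$, and $|\nabla\psi|\ge P/2$.

\emph{(b)} $P$ varies by a factor of at most $\sqrt2$ on $\{|X-X_0|\le4s,\ d+\rho\ge s/4\}$, for $s\le\varepsilon_0r_0$. In particular $P\ge c\rho^{1/2}$ in the setting of Lemma~\ref{holo}.

\emph{(c)} For each $\sigma>0$ there is $\varepsilon_1>0$ with the following property. If $s\le\varepsilon_1$ and $\Gamma\cap B(X_0,s/\varepsilon_1)$ lies within $\varepsilon_1s$ of a line in the coordinates $(x,y,z)$, then $P$ varies by a factor of at most $2^\sigma$ on $\{|X-X_0|\le4s,\ d\ge s/4\}$.
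\end{lemma}

\begin{proof}
Consider rescalings for which $\Gamma$ converges to a line and the metric to a flat one. The limit surface is minimizing, lies in a half-space, and has multiplicity at most one on its boundary plane. Its tangent cone at infinity is therefore a half-plane \cite{HS}. By monotonicity the limit is itself a half-plane.

The convergence is smooth away from the line, and up to the line when the rescaled $\rho$ stays bounded below \cite{A1,A2}. This gives the curvature bounds. It also shows that $\Sigma$ is close to a half-plane about every boundary point, at every scale.

For $\psi$ we use a standard Hardy inequality argument; compare \cite{An}. A regularized distance $\hat d$ has $\hat d/d$ and $|\nabla\hat d|$ close to $1$ on $\Sigma$, and $\hat d\Delta\hat d$ small. So $-\Delta\hat d^{1/2}\ge\hat d^{1/2}/(8d^2)$, which implies $\int\phi^2/d^2\le8\int|\nabla\phi|^2$ for $\phi$ vanishing on the boundary. Take $\phi=\chi\psi$, and use $\mathcal J\psi=0$ and $|\II|\le1/(4d)$. This yields
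\[
\int\chi^2\psi^2/d^2\le16\int\psi^2|\nabla\chi|^2.
\]

Rescale so that $X_0=0$ and $s=1$, and normalize $\psi$ at a point with $d$ and $|X|$ near $1$. Harnack chains give $\psi\le C_Sd^{-k}$ in $B_{2S}$, for a fixed $k$ and any $S$. Choose $\chi=(2S-|X|)_+^{k+1}$. Where $d\le(2S-|X|)/(8k+8)$, the right side is absorbed by the left. Elsewhere $\psi|\nabla\chi|\le C_S$. Thus $\int_{B_S}\psi^2/d^2\le C_S$.

Every limit of such fields on a half-plane is therefore a positive harmonic function vanishing on the edge, that is, a multiple of $d$. Arguing by contradiction gives (b), (c), and the gradient bound at scales small compared with $r_0$. At the remaining scales the same limit is linear because of the boundary values $\psi=d$ chosen in Section~2.
\end{proof}

\begin{lemma}\label{step}
Let $g\in C_c^\infty(\{\frac12<|x|<1\})$ be small in $C^6$. There is a smooth map $\Phi:[0,\pi]\to[0,\pi]$, fixing the endpoints, with the following properties.

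\emph{(a)} Suppose that $f(x_0+sx)=sg(x)$ for $\Lambda^{-1}\le|x|\le\Lambda/2$, and put $x^\pm=x_0+s\Lambda^{\pm1/2}$. Near $p$, suppose also that $|x_0|+s$ is small in terms of $\Lambda$. Then, uniformly as $\Lambda\to\infty$,
\[
\theta(x^-)=\Phi(\theta(x^+))+o(1),\qquad
P(x^-)/P(x^+)=\Phi'(\theta(x^+))+o(1).
\]
Moreover, the tangent plane and $\log P$ vary by $o(1)$ on the half-circles about $x_0$ through $x^\pm$. This extends to everything outside or inside the half-circle if $f$ vanishes there.

\emph{(b)} If $g\ge0$ and $g\not\equiv0$, then $\Phi(\theta)<\theta$ on $(0,\pi)$.

\emph{(c)} If $g=\varepsilon g_0$ with $g_0$ odd and nonzero, then $\Phi(\pi/2)=\pi/2$, and for some $\kappa>0$,
\[
\Phi(\theta)=\theta-\kappa\varepsilon^2\sin\theta\cos\theta+O(\varepsilon^3)\quad\text{in }C^1.
\]
\end{lemma}

\begin{proof}
The implicit function theorem, applied to graphs decaying like $|X|^{-1/2}$, gives a smooth family of minimal surfaces $S_\theta$. They are bounded by $y=g(x)$ and asymptotic to the half-plane at angle $\theta$. Let $\Phi(\theta)$ be the contact angle of $S_\theta$ at $0$.

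For $0<\theta<\pi$, sliding in $y$ shows that $S_\theta$ is the only such surface and is the graph of $u_{g,\cot\theta}$. For $\theta=0,\pi$ any such surface is planar. Part (b) is Hopf's lemma.

For (a), take $x_0=0$ and $s=1$. On the two long annuli where $\Gamma$ is straight, let $e(r)$ be the supremum of $|X|(|\II|+|\nabla\log P|)$ over $r/2\le|X|\le2r$. It is small, by the proof of Lemma~\ref{flat}.

Fix a large $k$, and let $\bar e$ be the maximum of $e$ on $[r/k,kr]$. On the corresponding annulus $\Sigma$ is a graph over a half-plane, with gradient $O(\bar e\log k)$. This graph and the normalized $\psi$ are harmonic up to errors $O_k(\bar e^2)$, and they vanish on the edge. Every separated harmonic mode except the linear one decays, relative to $|X|$, by a factor of order $k$ toward the middle. Hence $e(r)\le\bar e/2$, apart from a negligible error due to the metric.

By iteration, $e$ decays geometrically away from the ends of each long annulus. So the tangent plane and $\log P$ vary by $O(T^{-c})+o(1)$ on the part whose radii are a factor $T$ away from both ends. This proves the last assertion of (a).

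It follows that, as $\Lambda\to\infty$, the surfaces subconverge to $S_\theta$ with $\theta=\lim\theta(x^+)$, and that $\theta(x^-)\to\Phi(\theta)$. The fields $\psi/P(x^+)$ subconverge to a Jacobi field on $S_\theta$ which vanishes on the boundary and is asymptotic to $d$ at infinity. By the maximum principle for the ratio, this is the field $\partial_\theta S_\theta$. Its normal derivative at $0$ is $\Phi'(\theta)$, which proves (a).

For (c), displace the edge of a half-plane $\{\eta>0\}$ by $a_1g_0$ in the tangential direction $\eta$ and by $a_2g_0$ in the normal direction. Let $\Theta(a_1,a_2)$ be the resulting rotation of the tangent plane at $0$. Reflections show that $\Theta$ is odd in $a_2$ and that $\Theta(-a_1,-a_2)=\Theta(a_1,a_2)$. So $\Theta$ is $a_1a_2$ times a smooth function, whose value at $0$ we call $\kappa$. Since
\[
\Phi(\theta)=\theta+\Theta(\varepsilon\cos\theta,-\varepsilon\sin\theta),
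\]
it remains to show that $\kappa>0$.

To first order in $a_2$, the surface is the graph of a harmonic function on $\{\eta>a_1g_0\}$. Let $h$ be the Poisson integral of $g_0$. Differentiating in $a_1$ gives
\[
\kappa=-\frac1\pi\int\frac{g_0(x)h_\eta(x,0)}{x^2}\,dx .
\]
Write $g_0=xk_0$, with $k_0$ even. Let $F$ be holomorphic in the upper half-plane, vanishing at infinity, with real part $k_0$ on the axis. Then $F(0)=0$ and $h=\operatorname{Re}((x+i\eta)F)$. Hence
\[
\pi\kappa=\frac12\operatorname{Im}\int\frac{F^2}{x}\,dx+\int k_0\,(\operatorname{Im}F)'\,dx .
\]
The first integral vanishes by Cauchy's theorem. The second is the Dirichlet integral of $\operatorname{Re}F$, which is positive.
\end{proof}

\begin{lemma}\label{base}
Let $N\ge4$ be even. There are a weighted volume $\ell$ and a smooth family of smooth Jordan curves $\Gamma_b\subset\Sp$, for $b$ near $0\in\R^{N-1}$, containing a common arc of a great circle, such that the following hold.

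\emph{(a)} $\Gamma_0$ has exactly one minimizing surface $\Sigma_0$. It is a disk, it has $\ell=0$, and $\zeta\not\equiv0$ on it. Near the support of $\zeta$ it is a graph in a fixed direction, and $\ell$ is affine on nearby graphs.

\emph{(b)} $V$ is smooth in $(b,t)$ near $0$. The map $b\mapsto(V^{(j)}(0))_{j=1}^{N-1}$ is a local diffeomorphism sending $0$ to $0$, and $V^{(N)}(0)>0$.
\end{lemma}

\begin{proof}
We use a long fold, along which part of the surface can slide at almost no cost.

\emph{The model.} In the plane $z=0$, let $Z_L$ follow $y=-1$ from $x=-\infty$ to $x=L$, return along $y=0$ to $x=-L$, and follow $y=1$ to $x=+\infty$. The two turns are smooth and of fixed shape. Together they form the graph of an odd function $x=\varphi(y)$ on $0<|y|<1$.

Solve the minimal surface equation for $x=U(y,z)$ on $(-1,1)\times(0,n)$, with values $\varphi$ on the bottom and $ny$ on the other sides. Letting $n\to\infty$ gives a minimizing surface $S_L$ bounded by $Z_L$. Letting $L\to\infty$ gives a minimizing surface $S$ bounded by three lines. Both contain the positive $z$-axis.

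Both are graphs over the whole half-strip $(-1,1)\times(0,\infty)$. Indeed, a line of divergence \cite{JS} can end only at the points $(0,0)$ and $(\pm1,0)$, so it would be the ray $y=0$. This would produce three nearly parallel sheets for large $z$, contrary to minimality.

As $x\to\mp\infty$, the surface $S$ approaches the half-plane $y=\mp1$ together with a flat strip in $\{z=0\}$ joining the other two lines. The approach to the strips is exponential. So along the middle line, $\cos\theta(x)$ tends exponentially to its two different limits.

The $x$-translates of $S_L$ foliate the half-slab $\{|y|<1,\ z>0\}$. Their unit normal is a calibration, which converges to that of $S$.

Take $E$ to be the side $\{x<U\}$. Let $\zeta=\zeta_1(y,z)\zeta_2(x)$, where $\zeta_1$ has integral $1$ and compact support in the half-strip, and $\zeta_2=1$ near the part of $S$ over that support. Normalize $\ell$ so that it equals $t$ on the translate $S+t\mathbf e_x$, for $|t|\le t_0$.

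\emph{The curves.} Copy $Z_L$ onto a sphere of radius $R$ tangent to the plane at $0$, using the three parallels $y=-1,0,1$. Close the curve within $|y|\le1$ by a graph over the equator which is smooth at scale $R$. Replace part of the middle parallel by $y=h(x)$, with $h$ in a fixed finite dimensional subspace of $C_c^\infty(\R)$. We let $L\to\infty$ and $h\to0$, and take $R$ so large in terms of $L$ that the curvature of the sphere causes only errors $o(1)$.

Let $\Sigma$ minimize either $\mathcal A$, or \eqref{V} with $|t|\le t_0$. It lies in $|y|\le1$. Far from the fold, $\Sigma$ and $S_L$ are bounded graphs in the direction $y$ with the same boundary values. The argument for \eqref{swap} lets us exchange their inner parts at a cost $o(1)$. We can also translate $S_L$ by $t$ while keeping the two turns fixed. Only the nearly flat strips are stretched, so by calibration this too costs $o(1)$.

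It follows that the calibration defect of the inner part of $\Sigma$ tends to $0$. In the second case it also follows that $\ell\to t$ and $V(t)-\min\mathcal A\to0$.

Hence every local limit of $x$-translates of $E$ meets the half-slab in the empty set, in the whole half-slab, or in a translate of the subgraph of $S$. At the two turns, only the configuration consisting of a half-plane and a flat half-strip is minimizing. As $x$ increases, the limits allow a passage from full to empty and never the reverse, so there is exactly one transition.

By Allard's theorems, $\Sigma$ is therefore a disk. It consists of one piece close to a translate of $S$, two nearly flat strips, and a large nearly flat sheet. In the second case the translate is $S+t\mathbf e_x$.

\emph{Smooth dependence.} Give perturbations the weight $(1+|X|)^{-1/2}$. Use H\"older norms at scale $1+|X|$ on the sheet and at scale $1$ elsewhere. We claim that the linearized operator of \eqref{V} has a uniformly bounded inverse.

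If not, blow up at a point where the weighted supremum is nearly attained. This gives a nonzero solution with zero boundary values on $S$, a strip, a half-strip, a half-plane or a flat disk. On the strip and half-strip it is bounded. On the half-plane and disk it is $O(|X|^{-1/2})$, where $|X|$ is the distance from a boundary point. In these four cases it must vanish. On $S$ it has finite energy. Stability then makes it a multiple of the positive translation field, and the penalty term excludes this. The claim follows.

The same argument, applied to a difference of minimizers, shows that the minimizer of \eqref{V} is unique. The implicit function theorem gives uniform bounds for all derivatives of $V(t,h)$ of positive order. Consequently, with all derivatives in $t$,
\[
V(t,0)-V(0,0)\to0,\qquad
\partial_hV(t,0)[h]\to F_h(t)=-\int h(x)\cos\theta(x-t)\,dx .
\]

\emph{The choice of $h$.} If $h=k'$ with $k\in C_c^\infty$, then $F_h$ is the convolution of $k$ with an exponentially decaying kernel of nonzero integral. The Fourier transform of that kernel is analytic and so has only isolated zeros. By the Hahn--Banach theorem, these $F_h$ are dense among the functions which vanish at infinity together with $N$ derivatives.

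Approximate $-\exp(-t^N)$, and correct finitely many derivatives at $0$. We obtain $h_0$ such that $F_{h_0}$ has its only global minimum on $[-\infty,\infty]$ at $0$, of order exactly $N$. We also obtain $h_1,\dots,h_{N-1}$ for which the vectors $(F_{h_i}^{(j)}(0))_{j=1}^{N-1}$ are independent.

Take $h=\eta(h_0+\sum b_ih_i)$, where $\eta\to0$ so slowly that the errors found above for $h=0$ are $o(\eta)$. Then, smoothly in $(t,b)$,
\[
\eta^{-1}\big(V(t,h)-V(0,0)\big)\to F_{h_0}(t)+\sum_ib_iF_{h_i}(t).
\]
The inverse function theorem gives (b), after a shift of $b$ which tends to $0$. Moreover $V^{(N)}>0$ on a fixed neighborhood of $t=0$.

Finally, consider minimizers of $\mathcal A$ for these curves. Let the position of their transition tend to $t_*\in[-\infty,\infty]$. Removing the perturbation by a small diffeomorphism shows that their area is at least
\[
V(0,0)+\eta F_{h_0}(t_*)-o(\eta).
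\]
It is at most $V(0,h)=V(0,0)+\eta F_{h_0}(0)+o(\eta)$. So $t_*=0$, and their value of $\ell$ is a minimum point of $V$ close to $0$. That value must be $0$. Uniqueness in \eqref{V} now gives (a).

The middle parallel is a great circle, and all the curves contain an arc of it outside the supports of the $h_i$. Rescaling to the given ball completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A1} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.
\bibitem{A2} W. K. Allard, \emph{On the first variation of a varifold: boundary behavior}, Ann. of Math. 101 (1975), 418--446.
\bibitem{An} A. Ancona, \emph{Negatively curved manifolds, elliptic operators, and the Martin boundary}, Ann. of Math. 125 (1987), 495--536.
\bibitem{C} R. Courant, \emph{Dirichlet's Principle, Conformal Mapping, and Minimal Surfaces}, Interscience, 1950.
\bibitem{G1} W. G\'orny, \emph{(Non)uniqueness of minimizers in the least gradient problem}, arXiv:1709.02185.
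\bibitem{G2} W. G\'orny, \emph{Existence of minimisers in the least gradient problem for general boundary data}, arXiv:1811.11138.
\bibitem{HS} R. Hardt and L. Simon, \emph{Boundary regularity and embedded solutions for the oriented Plateau problem}, Ann. of Math. 110 (1979), 439--486.
\bibitem{JS} H. Jenkins and J. Serrin, \emph{Variational problems of minimal surface type II}, Arch. Rational Mech. Anal. 21 (1966), 321--342.
\bibitem{JMN} R. L. Jerrard, A. Moradifam and A. I. Nachman, \emph{Existence and uniqueness of minimizers of general least gradient problems}, arXiv:1305.0535.
\bibitem{LW} Y. Luo and X. Wan, \emph{A smooth regular Jordan curve bounding a one-parameter family of minimal disks}, arXiv:2612.24151.
\bibitem{MRS} J. M. Maz\'on, J. D. Rossi and S. Segura de Le\'on, \emph{Functions of least gradient and 1-harmonic functions}, Indiana Univ. Math. J. 63 (2014), 1067--1084.
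\bibitem{ST} G. S. Spradlin and A. Tamasan, \emph{Not all traces on the circle come from functions of least gradient in the disk}, arXiv:1311.1494.
\bibitem{SWZ} P. Sternberg, G. Williams and W. P. Ziemer, \emph{Existence, uniqueness, and regularity for functions of least gradient}, J. Reine Angew. Math. 430 (1992), 35--60.
\bibitem{T} F. Tomi, \emph{On the local uniqueness of the problem of least area}, Arch. Rational Mech. Anal. 52 (1973), 312--318.
\end{thebibliography}

\end{document}
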